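\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\al}{\widetilde{\alpha}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\Ext}{Ext}
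\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Jacobian syzygies and the minimal exponent of hypersurfaces in $\PP^n$\thanks{AMS subject classifications 14J70, 13D02, 14F17, 32S35.
\newline keywords: Jacobian syzygy, minimal exponent, Hodge ideal, Castelnuovo-Mumford regularity, stability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $V\subseteq\PP^n$ be a reduced complex hypersurface of degree $d$ with minimal exponent $\al$. We show that every syzygy of degree less than $\al d-n$ on the Jacobian ideal of $V$ is a Koszul syzygy. Dimca and Saito proved this when the singularities are isolated and weighted homogeneous. We remove both hypotheses, and so prove a conjecture of Sticlaru on plane curves. The result is one case of a sharp vanishing theorem for the Koszul cohomology of the partial derivatives. Applications include a regularity bound for the singular scheme, a bound on the degree of a hypersurface invariant under a foliation, and a stability criterion for the logarithmic tangent sheaf.
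\end{abstract}

\section{Introduction}

\noindent The partial derivatives of the equation $f$ of a smooth projective hypersurface have only Koszul syzygies. Singularities create new ones, and we ask how small their degree can be. If $V=\{f=0\}\subseteq\PP^n$ has degree $d$ and only isolated, weighted homogeneous singularities, Dimca and Saito \cite{dsa} proved that the degree $r$ of a syzygy which is not Koszul satisfies
$$r\ \ge\ \al(V)\,d-n,$$
where $\al(V)$ is the minimal exponent. The version for plane curves, due to Dimca and Sernesi \cite{dse}, is a standard tool in the study of free curves and arrangements. Sticlaru \cite{st} conjectured that it holds for every reduced curve. We prove the inequality for every reduced hypersurface, with no condition on the type of the singularities or on the dimension of the singular locus. We also obtain the corresponding bound for the higher Koszul homology, and show that a Hodge number of the Milnor fiber decides when equality occurs.

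In \S 2 we replace the Koszul complex by a complex of sheaves built from poles along $V$. In \S 3 we compare this complex with logarithmic forms on a resolution, using two theorems of Musta\c{t}\u{a} and Popa on Hodge ideals. This gives the main theorem and a bound on Castelnuovo-Mumford regularity. Invariant hypersurfaces and stability are the subject of \S 4. In \S 5 we return to the conjecture, and show that a curve can attain the bound only if it has a weighted homogeneous singular point.

\section{Jacobian syzygies and the Koszul complex}

Let $R=\CC[x_0,\ldots,x_n]$ with $n\ge2$, and let $f\in R$ be a reduced form of degree $d\ge2$. Write $X=\PP^n$ and $V=\{f=0\}$. The Jacobian ideal $J$ of $f$ defines the singular scheme $\Sigma$, which has codimension at least two in $X$.

Let $K^p$ be the module of polynomial $p$-forms on $\CC^{n+1}$. We grade it by {\it weight}, giving each $x_i$ and each $\dd x_i$ weight one. The Koszul complex on the partials of $f$ is $(K^\bullet,\dd f\wedge)$, and we put
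$$Z^p(f)_k=\{\omega\in K^p_k \mid \dd f\wedge\omega=0\},\qquad
H^p(f)_k=Z^p(f)_k\,/\,\dd f\wedge K^{p-1}_{k-d}.$$
A syzygy $\sum a_i\,\partial f/\partial x_i=0$ with $a_i\in R_r$ is the same as an element of $Z^n(f)_{r+n}$. It is a {\it Koszul syzygy} if its class in $H^n(f)$ vanishes. At the end of the complex we have $H^{n+1}(f)_{t+n+1}=(R/J)_t$.

\begin{defn}
For $x\in V$, let $b_x(s)$ be the Bernstein-Sato polynomial of a local equation of $V$ at $x$. The minimal exponent $\al_x$ is the negative of the largest root of $b_x(s)/(s+1)$, with $\al_x=\infty$ at a smooth point. We write $\al=\al(V)=\min_x\al_x$.
\end{defn}

\noindent We refer to \cite{mp2} for the following standard facts. The log canonical threshold of $V$ is $\min\{\al,1\}$, and $V$ has rational singularities iff $\al>1$. For the germ $z_1^{a_1}+\cdots+z_c^{a_c}$, with $c\ge 2$ and all $a_i\ge2$, the minimal exponent is $\sum 1/a_i$. At a singular point of a plane curve it equals the log canonical threshold.

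Let $\cS=\Sym T_X$, a sheaf of graded algebras on $X$.

\begin{defn}
For a graded $\cS$-module $\cN$ and $j\in\mathbb{Z}$, let $\DR_j(\cN)$ be the complex with $\Omega^a_X\otimes\cN_{a-j}$ in degree $a$. Its differential is $\cO_X$-linear, and is given in local coordinates $z_1,\dots,z_n$ by
$$\eta\otimes u\ \mapsto\ \sum_l \dd z_l\wedge\eta\otimes\partial_lu.$$
\end{defn}

\noindent Throughout, $\Omega^a=0$ for $a<0$. The basic example is the module $\cP$ with
$$\cP_0=\cO_X,\qquad \cP_i=\cO_X(iV)/\cO_X((i-1)V)\quad (i\ge1),$$
and $\cP_i=0$ for $i<0$. A vector field $\xi$ acts as multiplication by $\xi(h)/h$, where $h$ is any local equation of $V$.

\begin{lem}\label{lem:koszul}
Let $0\le p\le n$, let $k=e+md$ with $e\in\mathbb{Z}$ and $m\ge0$, and put $j=p-1-m$. Let $A=H^p(f)_k$ if $m\ge1$, and $A=Z^p(f)_k$ if $m=0$. There is an injection
$$A\longrightarrow \HH^{p-1}(X,\DR_j(\cP)(e)),$$
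which is bijective if $j\ge0$.
\end{lem}

\begin{proof}
Let $\cW^a(w)\simeq\bigwedge^a\CC^{n+1}\otimes\cO_X(w-a)$ be the sheaf of $a$-forms of weight $w$ on the cone, so that $H^0(\cW^a(w))=K^a_w$. Contraction $\iota$ with the Euler field gives exact sequences
$$0\longrightarrow\Omega^a_X(w)\longrightarrow\cW^a(w)\stackrel{\iota}{\longrightarrow}\Omega_X^{a-1}(w)\longrightarrow0,$$
and satisfies
\begin{equation}\label{eq:euler}
\iota(\dd f\wedge\omega)=d\cdot f\omega-\dd f\wedge\iota\omega.
\end{equation}
Consider the two complexes
$$\begin{array}{rl}
\cK:&\cW^{j+1}(e)\longrightarrow\cW^{j+2}(e+d)\longrightarrow\cW^{j+3}(e+2d)\longrightarrow\cdots\\[4pt]
\DR_j(\cP)(e):&\Omega_X^j(e)\longrightarrow\Omega_X^{j+1}(e+d)|_V\longrightarrow\Omega_X^{j+2}(e+2d)|_V\longrightarrow\cdots
\end{array}$$
In both of them the $a$-forms sit in degree $a$ and the differential is $\dd f\wedge$. Here we have identified $\cO_X(iV)$ with $\cO_X(id)$ by means of $f^i$. By (\ref{eq:euler}), $\iota$ induces a surjection of complexes $\cK\to\DR_j(\cP)(e)[-1]$.

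The kernel in degree $j+1$ is $\Omega^{j+1}_X(e)$. In degree $a>j+1$ it consists of the $\omega\in\cW^a(w)$ with $\iota\omega=f\eta$ for some $\eta\in\Omega_X^{a-1}(w-d)$, where $w=e+(a-j-1)d$. By (\ref{eq:euler}) this is
$$\Omega^a_X(w)\ \oplus\ \dd f\wedge\Omega_X^{a-1}(w-d).$$
The differential kills the second summand, and maps $\Omega^a_X(w)$ isomorphically onto the second summand of the next term. So the kernel is acyclic, and $\HH^p(\cK)\simeq\HH^{p-1}(\DR_j(\cP)(e))$.

The terms of $\cK$ are sums of line bundles, so the spectral sequence $E_1^{a,b}=H^b(\cK^a)$ lives in the rows $b=0,n$ and the columns $a\ge\max\{0,j+1\}$. We have $E_2^{p,0}=A$. Since $p\le n$, no further differential reaches this term, and $A$ injects into $\HH^p(\cK)$. If $j\ge0$, the row $b=n$ contributes only in total degree at least $n+1$.
\end{proof}

\section{Hodge ideals and Castelnuovo-Mumford regularity}

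\noindent Fix a log resolution $\pi:Y\to X$ of $V$ which is an isomorphism over $X^\circ=X\setminus\Sigma$, and let $E=(\pi^*V)_{\rm red}$. For a rational number $\gamma\in(0,1]$ put
$$\cL_\gamma=\cO_Y(-\lceil\gamma\pi^*V\rceil).$$
For $i\in\mathbb{Z}$, let $C_i$ be the complex on $Y$ whose term in degree $a-n$ is
$$C_i^a=\Omega^a_Y(\log E)\otimes\cL_\gamma\otimes\pi^*\cS_{i+a-n},$$
with differential $\eta\otimes s\mapsto\sum_l\pi^*\dd z_l\wedge\eta\otimes\partial_ls$. The sum of the $C_i$ is a complex of graded $\pi^*\cS$-modules, so
$$\cN^\gamma_i=\omega_X^{-1}\otimes R^0\pi_*C_i$$
defines a graded $\cS$-module $\cN^\gamma$ on all of $X$.

Its local structure is known. On an open set where $V$ has equation $h$, the $\mathcal{D}_X$-module $\cM=\cO_X(*V)h^{-\gamma}$ carries a Hodge filtration
$$F_{-1}\cM=0,\qquad F_i\cM=I_i(\gamma V)\cdot\cO_X(iV)h^{-\gamma}\quad(i\ge0),$$
where the $I_i(\gamma V)\subseteq\cO_X$ are the Hodge ideals.

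\begin{prop}\label{prop:mp} $($Musta\c{t}\u{a}-Popa$)$
\begin{enumerate}
\item $R^b\pi_*C_i=0$ for $b\ne0$, and locally $\cN^\gamma\simeq\gr^F\cM$ as graded $\cS$-modules.
\item $I_i(\gamma V)$ is the unit ideal at $x\in V$ iff $i+\gamma\le\al_x$.
\end{enumerate}
\end{prop}

\noindent Part 1 is the associated graded form of Theorem 8.1 of \cite{mp1}. That theorem concerns a filtered complex with graded pieces $C_i$. It says that the direct image of each step of the filtration is concentrated in degree zero, and identifies these direct images with the subsheaves $\omega_X\otimes F_i\cM$ of $\omega_X\otimes\cM$. Part 2 is Corollary C of \cite{mp2}.

We will choose $\gamma$ with $\gamma d\notin\mathbb{Z}$. The local modules $\cM$ then need not glue, which is the reason for working with $\cN^\gamma$.

\begin{lem}\label{lem:log}
For all integers $j,t,e$,
$$\HH^t(X,\DR_j(\cN^\gamma)(e))\simeq H^{t-j}(Y,\Omega^j_Y(\log E)\otimes\cL_\gamma\otimes\pi^*\cO_X(e)).$$
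\end{lem}

\begin{proof}
Form the double complex
$$B^{b,a}=\pi^*(\Omega^b_X\otimes\omega_X^{-1})\otimes C^a_{b-j},$$
in which $B^{b,a}$ has total degree $b+a-n$ and the differential in $b$ is that of $\DR_j$. Fix $b$. By Proposition \ref{prop:mp} and the projection formula, the derived direct image of $B^{b,\bullet}$ is the single sheaf $\Omega_X^b\otimes\cN^\gamma_{b-j}$, in total degree $b$. Hence $R\pi_*\mathrm{Tot}(B)\simeq\DR_j(\cN^\gamma)$.

Now fix $a$. Since $\Omega^b_X\otimes\omega_X^{-1}=\bigwedge^{n-b}T_X$, the complex $B^{\bullet,a}$ is the tensor product of $\Omega_Y^a(\log E)\otimes\cL_\gamma$ with the pullback of the degree $a-j$ strand of the Koszul complex $\bigwedge^\bullet T_X\otimes\cS$. For $a\neq j$ this strand is a bounded exact complex of vector bundles, so its pullback is exact. For $a=j$ it is $\cO_X$, placed at $b=n$. Thus $\mathrm{Tot}(B)\simeq\Omega^j_Y(\log E)\otimes\cL_\gamma[-j]$. Twist by $\pi^*\cO_X(e)$ and take hypercohomology.
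\end{proof}

\begin{lem}\label{lem:compare}
Suppose $m\ge0$ and $m+\gamma\le\al$. Then for all integers $j,e$,
$$\HH^{j+m}(X,\DR_j(\cP)(e))\simeq H^m(Y,\Omega^j_Y(\log E)\otimes\cL_\gamma\otimes\pi^*\cO_X(e)).$$
\end{lem}

\begin{proof}
We first work locally. The inclusions $F_i\cM\subseteq\cO_X(iV)h^{-\gamma}$ give maps $\gr_i^F\cM\to\cP_i$. For a vector field $\xi$ and a function $u$,
$$\xi(uh^{-\gamma-i})\equiv-(\gamma+i)\,u\,\xi(h)\,h^{-\gamma-i-1}\pmod{\cO_X(iV)h^{-\gamma}}.$$
As $\gamma+i\ne0$, we can rescale these maps by nonzero constants to make their sum $\cS$-linear. So Proposition \ref{prop:mp} gives local homomorphisms $\varphi:\cN^\gamma\to\cP$. It also gives $F_i\cM=\cO_X(iV)h^{-\gamma}$ for $0\le i\le m$. Therefore $\varphi$ is bijective in degrees at most $m$. It is injective in degree $m+1$, whatever the ideal $I_{m+1}(\gamma V)$ may be.

Next we glue. The sheaf $\cN_0^\gamma=\pi_*(\omega_{Y/X}(E)\otimes\cL_\gamma)$ is an ideal of $\cO_X$ which is trivial on $X^\circ$. We have just seen that it is invertible, so it equals $\cO_X$. After multiplying each local $\varphi$ by a unit, we may assume that it is the identity in degree zero. Over $X^\circ$ we have $C_i^n=\omega_X\otimes\cS_i$, so there $\cN^\gamma$ is generated in degree zero. Hence any two of the local maps agree over $X^\circ$. Since $V$ is reduced, $\cP$ has no nonzero local section supported on $\Sigma$. So they agree everywhere, and define a global map $\varphi$.

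The induced map $\DR_j(\cN^\gamma)\to\DR_j(\cP)$ is bijective in degrees at most $j+m$ and injective in degree $j+m+1$. It thus identifies the canonical truncations $\tau_{\le j+m}$ of the two complexes. Hypercohomology in degree $j+m$ depends only on this truncation, and Lemma \ref{lem:log} finishes the proof.
\end{proof}

The last ingredient is the Hodge theory of the Milnor fiber $M=\{f=1\}\subseteq\CC^{n+1}$, a cyclic cover of $X\setminus V$ of degree $d$. Let $\zeta=\exp(2\pi\sqrt{-1}/d)$, and let $H^t(M)_\lambda$ be the $\lambda$-eigenspace of pullback by $x\mapsto\zeta x$ on $H^t(M,\CC)$. For $0\le i<d$ put
$$L^{(i)}=\pi^*\cO_X(i)\otimes\cO_Y\left(-\left\lfloor\tfrac{i}{d}\pi^*V\right\rfloor\right).$$
The degeneration theorem for cyclic covers (\cite{ev}, \S 3) gives
\begin{equation}\label{eq:hodge}
H^b(Y,\Omega^a_Y(\log E)\otimes (L^{(i)})^{-1})\simeq\gr_F^aH^{a+b}(M)_{\zeta^{-i}}.
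\end{equation}
Because $M$ is affine of dimension $n$, these groups vanish for $a+b>n$. By Serre duality,
\begin{equation}\label{eq:vanish}
H^b(Y,\Omega^a_Y(\log E)(-E)\otimes L^{(i)})=0\qquad\mbox{for }a+b<n.
\end{equation}

\begin{thm}\label{thm:main}
Let $V=\{f=0\}\subseteq\PP^n$ be any reduced hypersurface, of degree $d$ and minimal exponent $\al$.
\begin{enumerate}
\item If $p\le n$ and $k<\al d$, then $H^p(f)_k=0$. In particular, every syzygy on $J$ of degree less than $\al d-n$ is a Koszul syzygy.
\item If $2\le p\le n$ and $k=\al d$ is an integer, then
$$H^p(f)_k\simeq\gr_F^{\,p-\lceil\al\rceil}H^{p-1}(M)_{\zeta^k}.$$
\end{enumerate}
\end{thm}

\begin{proof}
For the first part we may assume $p,k\ge0$. Write $k=e+md$ with $0\le e<d$, and put $j=p-1-m$. Let $\gamma=e/d+\epsilon$, where $\epsilon>0$ is rational and small. Then $0<\gamma<1$, and $m+\gamma\le\al$ because $k/d<\al$. Moreover
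$$\lceil\gamma\pi^*V\rceil=\left\lfloor\tfrac{e}{d}\pi^*V\right\rfloor+E,
\qquad\mbox{so}\qquad \cL_\gamma\otimes\pi^*\cO_X(e)=L^{(e)}(-E).$$
Since $j+m=p-1<n$, Lemma \ref{lem:compare} and (\ref{eq:vanish}) give $\HH^{p-1}(\DR_j(\cP)(e))=0$. By Lemma \ref{lem:koszul}, $H^p(f)_k=0$.

For the second part, write $k=e+md$ with $1\le e\le d$, and take $\gamma=e/d$. Now $m+\gamma=\al$, $j=p-1-m=p-\lceil\al\rceil$, and
$$\cL_\gamma\otimes\pi^*\cO_X(e)=(L^{(d-e)})^{-1}.$$
By Lemma \ref{lem:compare} and (\ref{eq:hodge}),
$$\HH^{p-1}(\DR_j(\cP)(e))\simeq\gr^j_FH^{p-1}(M)_{\zeta^k}.$$
If $m=0$, then $k-d\le0<p-1$, so $K^{p-1}_{k-d}=0$. Thus the space $A$ of Lemma \ref{lem:koszul} is $H^p(f)_k$ in every case. The injection of that lemma is bijective for $j\ge0$, and for $j<0$ its target is zero.
\end{proof}

Dimca and Saito \cite{dsa} proved part 1 for isolated, weighted homogeneous singularities. For isolated singularities only $p=n$ is at issue, since the lower Koszul cohomology vanishes. The comparison of the Hodge and pole order filtrations as a way to study Jacobian syzygies comes from their work and from that of Dimca and Sticlaru \cite{dst}. For $k<d$, part 1 is a statement of Bogomolov-Sommese type; compare \cite{ev} and Graf \cite{gr}.

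\begin{exm}\label{exm:sharp}
The bound is sharp for every $n$ and every $2\le p\le n$. Choose divisors $a_1,\ldots,a_p\ge2$ of $d$ and general forms $g_i$ of degree $d/a_i$, and let
$$f=g_1^{a_1}+\cdots+g_p^{a_p}.$$
By Bertini's theorem $V$ is singular exactly along the smooth complete intersection $\{g_1=\cdots=g_p=0\}$, so $\al=\sum1/a_i$. The form $\omega=\dd g_1\wedge\cdots\wedge\dd g_p$ is a cycle of weight $\al d$. At a singular point $\dd f$ vanishes and $\omega$ does not, so $\omega$ is not a boundary. For curves and surfaces of this kind, see \cite{st}.
\end{exm}

\begin{exm}
Let $f$ be the determinant of a generic $d\times d$ matrix, $d\ge3$. The singular locus has codimension four, and Cayley's identity gives $\al=2$. The Milnor fiber is $SL_d(\CC)$, whose third cohomology is one dimensional, of type $(2,2)$, with trivial monodromy. So $H^4(f)$ begins in weight $2d$, where it has dimension one. This agrees with the resolution of the ideal of submaximal minors, which ends in $R(-2d)$.
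\end{exm}

\begin{cor}
For $t<(\al+1)d-n-1$, the dimension of $(R/J)_t$ is the same as for a smooth hypersurface of degree $d$.
\end{cor}

\begin{proof}
In the strand of $K^\bullet$ which ends in $K^{n+1}_{t+n+1}$, all earlier terms have weight less than $\al d$. So $(R/J)_t$ is the only cohomology of the strand. The Euler characteristic of the strand depends only on $n,d,t$.
\end{proof}

\begin{cor}\label{cor:reg}
Suppose $\Sigma$ is nonempty, of codimension $c$ in $\PP^n$, and let $\mathfrak{m}=\langle x_0,\ldots,x_n\rangle$. Then
$$H^{n+1-c}_{\mathfrak m}(R/J)_t=0\qquad\mbox{for }t>(c-\al)d-n-1.$$
If the singularities of $V$ are isolated, then
$$\mathrm{reg}(\mathcal{I}_\Sigma)\le\lfloor(n-\al)d\rfloor-n+1.$$
\end{cor}

\begin{proof}
The ideal $J$ has grade $c$, so $H^c(f)_k\simeq\Ext^c_R(R/J,R)_{k-cd}$ (\cite{bh}, \S 1.6). By local duality, $H^{n+1-c}_{\mathfrak m}(R/J)_t$ is dual to $H^c(f)_{cd-t-n-1}$, and Theorem \ref{thm:main} applies.

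For $c=n$, this says that $H^1(\mathcal{I}_\Sigma(t))=0$ for all $t\ge\lfloor(n-\al)d\rfloor-n$. The last number is nonnegative, since $H^1(\mathcal{I}_\Sigma(-1))\neq0$. For $i\ge2$ we have $H^i(\mathcal{I}_\Sigma(t))=H^i(\cO_X(t))$, and the bound follows.
\end{proof}

\noindent For $d$ general lines in $\PP^2$ the bound is $d-1$, which is the regularity of their $\binom{d}{2}$ intersection points. For isolated singularities, the duality between syzygies and the conditions imposed by $\Sigma$ appears in Dimca \cite{di}.

\section{Invariant hypersurfaces and stability}

A Pfaff equation of codimension $q$ and degree $r$ on $\PP^n$, where $1\le q\le n-1$, is a nonzero $q$-form $\eta$ with coefficients in $R_{r+1}$ and $\iota\eta=0$. Every foliation is given by such a form, but we will not need integrability. The hypersurface $V$ is {\it invariant} if $f$ divides $\dd f\wedge\eta$. The Poincar\'e problem asks for bounds on $d$ in terms of $r$. Some hypothesis is necessary, as the curves $x^az^b=y^{a+b}$ are all invariant under foliations of degree one.

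\begin{thm}\label{thm:poincare}
If $V$ is invariant under a Pfaff equation of codimension $q$ and degree $r$, then
$$d\le\max\left\{r+1,\ \frac{r+q+1}{\al(V)}\right\}.$$
The same holds with $\al(V\cap\Lambda)$ in place of $\al(V)$, where $\Lambda$ is a general linear space of dimension $q+1$.
\end{thm}

\begin{proof}
The form $\omega=\dd f\wedge\eta/f$ lies in $Z^{q+1}(f)_k$, where $k=r+q+1$. It is nonzero, since $\iota\omega=d\cdot\eta$ by (\ref{eq:euler}). If $k<\al d$, then Theorem \ref{thm:main} gives $\omega=\dd f\wedge\psi$, with $\psi$ a nonzero $q$-form of weight $k-d$. This forces $k-d\ge q$, that is, $d\le r+1$.

For general $\Lambda$, the restriction of $\eta$ is nonzero, and $V\cap\Lambda$ is reduced and invariant under it. Apply the first statement in $\Lambda$.
\end{proof}

\noindent In particular, $d\le r+q+1$ whenever $(\PP^n,V)$ is log canonical, and $d\le r+q$ if $V$ has rational singularities. The first inequality was proved by Cerveau and Lins Neto \cite{cl} for nodal plane curves, and by Brunella and Mendes \cite{bm} for normal crossing hypersurfaces.

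Now let $\cT$ be the sheaf of syzygies on $J$, the kernel of the map $\cO_X^{n+1}\to\cO_X(d-1)$ given by the partials. It is a twist of the sheaf of vector fields tangent to $V$, and is reflexive of rank $n$ with $c_1(\cT)=1-d$. Thus $\cT$ is slope stable iff $c_1(\mathcal{G})<-s(d-1)/n$ for every subsheaf $\mathcal{G}$ of rank $s$ with $0<s<n$.

\begin{thm}\label{thm:stable}
Suppose that for each $p$ with $2\le p\le n$, the inequality
$$\beta d>p+\frac{(n+1-p)(d-1)}{n}$$
holds either for $\beta=\al(V)$, or for $\beta=\al(V\cap\Lambda)$ with $\Lambda$ a general linear space of dimension $p$. Then $\cT$ is stable.
\end{thm}

\begin{proof}
Let $\mathcal{G}\subseteq\cT$ have rank $s$, with $0<s<n$ and $c_1(\mathcal{G})=-r$. Put $p=n+1-s$. The determinant of $\mathcal{G}$ gives a nonzero map $\cO_X(-r)\to\bigwedge^s\cO_X^{n+1}$, hence an $s$-vector field with coefficients in $R_r$ whose contraction with $\dd f$ is zero. Contracting it with $\dd x_0\wedge\cdots\wedge\dd x_n$, we obtain a nonzero $\omega\in Z^p(f)_{r+p}$.

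By (\ref{eq:euler}), $\dd f\wedge\iota\omega=d\cdot f\omega$. So $\iota\omega$ is a Pfaff equation of codimension $p-1$ and degree $r$ leaving $V$ invariant. Theorem \ref{thm:poincare} gives $r\ge d-1$ or $r\ge\beta d-p$. In both cases $r>s(d-1)/n$.
\end{proof}

\begin{cor}\label{cor:stable}
Suppose $d\ge n+1$, and $\Sigma$ is nonempty of codimension $c$. If
$$\al d>c+\frac{(n+1-c)(d-1)}{n},$$
then $\cT$ is stable.
\end{cor}

\begin{proof}
For $p<c$, the section of $V$ by a general $\PP^p$ is smooth. For $p\ge c$ use $\beta=\al(V)$, noting that the right side of the inequality in Theorem \ref{thm:stable} is nonincreasing in $p$.
\end{proof}

\noindent So among hypersurfaces with given $\al$ and $\dim\Sigma$, stability holds in large degree as soon as $\al>(\dim\Sigma+1)/n$. For curves with weighted homogeneous singularities, stability criteria of this kind are due to Dimca and Sernesi \cite{dse}. Faenzi and Marchesi \cite{fm} also approach stability through the exterior powers of $\cT$, and for isolated singularities obtain a criterion in terms of the length of $\Sigma$. Corollary \ref{cor:stable} places no bound on that length.

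\begin{exm}
The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ meet only in triple points, so $\al=2/3$. Both sides of the inequality in Corollary \ref{cor:stable} equal six. This reflection arrangement is free, with $\cT\simeq\cO(-4)^2$, so the inequality must be strict.
\end{exm}

\section{Sticlaru's conjecture}

Let $V\subseteq\PP^2$ be a singular reduced curve. Write $\alpha=\lct(V)=\al(V)$, and let $\mdr(f)$ be the least degree of a nonzero syzygy on the partials of $f$. The following is Conjecture 7.1 of \cite{st}.

\begin{conj}\label{conj:st} $($Sticlaru$)$
For every reduced curve, $\mdr(f)\ge\alpha d-2$.
\end{conj}

\noindent As noted earlier, this is known when all singular points are weighted homogeneous \cite{dse}. That hypothesis can already fail at an ordinary point of multiplicity five. It turns out that the remaining singularities give a strict inequality, because of the following standard consequence of the work of K.~Saito.

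\begin{lem}\label{lem:nilpotent}
Let $h$ define a reduced plane curve singularity at $0$ which is not weighted homogeneous, and let $\xi$ be a vector field with $\xi(h)=gh$. Then $\xi$, its divergence, and $g$ all vanish at $0$.
\end{lem}

\begin{proof}
The flow of $\xi$ preserves the curve, hence fixes the singular point, so $\xi(0)=0$. Let $\xi_s$ be the semisimple part of $\xi$ as a derivation of the completed local ring. On each jet space it is a polynomial in $\xi$, so it preserves $\langle h\rangle$. In suitable formal coordinates $\xi_s=ax\partial_x+by\partial_y$, and $\langle h\rangle$ has a generator $h'$ with $\xi_s(h')=\lambda h'$, $\lambda\in\CC$.

If $\lambda\ne0$, then $h'$ lies in its Jacobian ideal, and the singularity is weighted homogeneous by \cite{ks}. If $\lambda=0$ and $\xi_s\neq0$, then $h'$ is a power series in a single monomial. Being reduced and singular, it is $xy$ times a unit, which is again weighted homogeneous.

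Hence $\xi_s=0$, and $\xi$ is nilpotent on every jet space. Its linear part therefore has trace zero. Its eigenvalue $g(0)$ on $\langle h\rangle/\langle x,y\rangle h$ is zero as well.
\end{proof}

\begin{thm}\label{thm:curves}
Conjecture \ref{conj:st} holds. If $\mdr(f)=\alpha d-2$, then $V$ has a weighted homogeneous singular point with log canonical threshold $\alpha$.
\end{thm}

\begin{proof}
A nonzero Koszul syzygy has degree at least $d-1>\alpha d-2$. So the inequality is the case $n=p=2$ of Theorem \ref{thm:main}.

Suppose equality holds. If $\alpha=1$, all singular points are nodes and we are done. Let $\alpha<1$, let $Z$ be the finite set of points with threshold $\alpha$, and assume that none of them is weighted homogeneous. Put $k=\alpha d$, choose $0\ne\omega\in Z^2(f)_k$, and let $\eta=\iota\omega$. By (\ref{eq:euler}), $\eta$ is a nonzero section of $\Omega^1_X(k)$, and locally $\dd h\wedge\eta/h$ is regular.

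Take $\gamma=\alpha+\epsilon$, with $\epsilon>0$ rational and small. Lemma \ref{lem:log} and (\ref{eq:vanish}) give $\HH^1(\DR_1(\cN^\gamma)(k))=0$. In other words, the map
$$\delta:H^0(\Omega_X^1(k)\otimes\cN^\gamma_0)\longrightarrow H^0(\Omega_X^2(k)\otimes\cN^\gamma_1)$$
is injective. Here $\cN_0^\gamma=\pi_*\cO_Y(K_{Y/X}-\lfloor\alpha\pi^*V\rfloor)$. The coefficients of this divisor are at least $-1$, and the components with coefficient $-1$ map onto $Z$. So $\cN_0^\gamma$ is the radical ideal $\mathcal{I}_Z$.

An isomorphism between ideals of finite colength is multiplication by a unit. Proposition \ref{prop:mp} thus gives $I_0(\gamma V)=\mathcal{I}_Z$, and lets us compute the kernel of $\delta$ locally in $\gr^F\cM$. It consists of the $\psi\in H^0(\mathcal{I}_Z\Omega^1_X(k))$ which satisfy, in local trivializations,
$$\dd\psi-\gamma\,\frac{\dd h\wedge\psi}{h}\ \in\ \mathcal{I}_Z\Omega^2_X.$$
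Near a point of $Z$, write $\eta$ as the contraction of $\dd x\wedge\dd y$ with a vector field $\xi$. Then $\xi(h)=gh$ for a regular function $g$, and for $\psi=\eta$ the form above is $(\mathrm{div}\,\xi-\gamma g)\,\dd x\wedge\dd y$. By Lemma \ref{lem:nilpotent}, $\eta$ vanishes on $Z$ and $\delta(\eta)=0$. This contradicts the injectivity of $\delta$.
\end{proof}

\begin{exm}
Let $V$ be a union of smooth curves which meet pairwise transversally, and let $\mu\ge2$ be the largest number of them through one point. Then $\alpha=2/\mu$, so
$$\mdr(f)\ge\frac{2d}{\mu}-2.$$
For lines this follows from \cite{dse}. Theorem \ref{thm:curves} gives it for components of any degree. It also shows that the inequality is strict unless, at some point of multiplicity $\mu$, the curve is analytically isomorphic to $\mu$ concurrent lines.
\end{exm}

\end{document}
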